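\documentclass[preprint,nofootinbib,prd,aps]{revtex4}
\usepackage{amssymb,amsmath,hyperref}
\begin{document}

\title{Exact bounds on the multiplicity dependence of correlation radii and effective volume in maximum entropy freeze-out states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bose-Einstein momentum correlations in multiplicity-selected events of a maximum entropy freeze-out state, for an arbitrary source and without a semiclassical approximation. We prove that the effective phase-space volume, defined by the integral of the correlation peak, never increases with the multiplicity $N$. We also prove that the squared correlation radii stay between $1-\eta$ and $1/(1-\eta)$ times their values at $N=2$ whenever $\eta=(N-2)/N_*<1$. The scale $N_*$ is fixed by the one-particle Wigner function, and both factors are optimal. The resulting plateau is finite: as $N\to\infty$, the volume decreases to the degeneracy of the most populated mode. These results give a quantitative form, and a range of validity, to a recently proposed explanation of the saturation of radii in high-multiplicity $pp$ collisions.
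\end{abstract}

\maketitle

\section{Introduction}

In proton-proton ($pp$) collisions at the LHC, the Bose-Einstein correlation radii grow with the charged-particle multiplicity and then level off \cite{Atlas,CMS}. Freeze-out at a fixed density would instead give a volume proportional to the multiplicity. Akkelin \cite{Akkelin} proposed that events with the highest multiplicities are particle number fluctuations of a single quantum state, namely the maximum entropy state with the one-particle Wigner function of central collisions. That work derives the fixed-$N$ spectra in an approximation of large homogeneous cells. Since the function that encodes the source does not depend on $N$, it concludes that the radii should be approximately constant for $N\gg\langle N\rangle$.

This conclusion comes without an error estimate. The spectra are sums over permutation cycles of all lengths up to $N$, and the weights of the cycles do depend on $N$. Such multiboson effects have long been studied \cite{Zajc,Pratt,CZ,Lednicky,Heinz}. The recursion relations are known for a general source. The behavior of the radii, however, has been obtained from low-density expansions, from Gaussian or harmonic models \cite{CZ,Lednicky,Heinz,AAS1,AAS2}, and from numerical work on a local-equilibrium model \cite{AAS3}. In the solvable models the correlation function changes strongly when a condensate forms. Recent work on the canonical ideal Bose gas treats partition functions, condensate statistics, and spatial correlations \cite{Antonelli,Deuchert,Augustynowicz}. We know of no earlier nonperturbative bound on the multiplicity dependence of the radii for a general source.

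How much, then, can multiplicity selection alone change the apparent size of a system? We answer this question for every source with a finite mean multiplicity. The radii obey an optimal two-sided bound, Eq.~(\ref{radii}). The effective phase-space volume is a nonincreasing function of $N$ at all multiplicities, Eq.~(\ref{mono}). Above an explicit multiplicity this volume collapses, Eq.~(\ref{collapse}), so the condition $N\gg\langle N\rangle$ needs an upper limit.

Section \ref{state} collects the exact spectra and the known positivity properties that we use. In Sec.~\ref{bounds} we bound the correlation function and the radii. Section \ref{volume} proves the monotonicity of the effective volume, and Sec.~\ref{limit} treats very high multiplicities. We conclude in Sec.~\ref{concl}.

\section{Maximum entropy state and momentum spectra at fixed multiplicity}
\label{state}

Consider $g\geq1$ charge states of a free spinless boson, all with the same Wigner function $f(x,p)$ at freeze-out. The neutral field of Ref.~\cite{Akkelin} has $g=1$, and charged pions have $g=2$. To prescribe $f$ is to prescribe the one-particle density matrix of each charge state,
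\begin{equation}
\gamma(\mathbf p_1,\mathbf p_2)=\langle a^\dagger(\mathbf p_2)a(\mathbf p_1)\rangle
=\sum_{i\geq0}\nu_i\,\phi_i(\mathbf p_1)\phi_i^*(\mathbf p_2),
\end{equation}
where the $\phi_i$ are orthonormal and $\nu_0\geq\nu_1\geq\dots$ are positive. We assume that $\langle N\rangle=g\sum_i\nu_i$ is finite and that the kernel is continuous, and we consider momenta at which $\gamma(\mathbf p,\mathbf p)>0$.

The maximum entropy state with this $\gamma$ is the standard Gaussian state
\begin{equation}
\rho=\frac1Z\prod_{i}\prod_{\sigma=1}^{g}z_i^{\hat n_{i\sigma}},\qquad z_i=\frac{\nu_i}{1+\nu_i},
\label{rho}
\end{equation}
where $\hat n_{i\sigma}$ counts particles of charge $\sigma$ in the mode $\phi_i$.\footnote{If particles are counted in a momentum window, the state restricted to that window is again Gaussian, with $\gamma$ restricted accordingly. All results below then apply to the restricted $\gamma$.} The $z_i$ are the eigenvalues of $G=\gamma/(1+\gamma)$. In the notation of Ref.~\cite{Akkelin}, $G=e^{-A}$, and the cell approximation replaces the Wigner transform of $G^k$ by $e^{-k\lambda(x,p)}$. We keep the operator powers.

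Let $\rho_N$ be $\rho$ conditioned on the total multiplicity $N$. Its partition function $Z_N$ is defined by
\begin{equation}
\sum_{N\geq0}Z_Ns^N=\prod_i(1-sz_i)^{-g}=\exp\sum_{k\geq1}\frac{t_k}{k}s^k,\qquad t_k=g\,\mathrm{Tr}\,G^k .
\label{gen}
\end{equation}
We put $Z_N=0$ for $N<0$ and write $r_N(k)=Z_{N-k}/Z_N$. Differentiation of Eq.~(\ref{gen}) gives
\begin{equation}
\sum_{k\geq1}t_k\,r_N(k)=N .
\label{rec}
\end{equation}

In the state $\rho_N$, a mode with eigenvalue $z$ holds at least $k$ particles with probability $z^kr_N(k)$. Two distinct modes hold at least $k$ and $l$ particles with probability $z^kz'^{\,l}r_N(k+l)$. Define
\begin{equation}
n_N(z)=\sum_{k\geq1}r_N(k)z^k,\qquad
W_N(z,z')=\sum_{k,l\geq1}r_N(k+l)z^kz'^{\,l}.
\label{nW}
\end{equation}
Summing the probabilities gives $\langle\hat n\rangle_N=n_N(z)$, $\langle\hat n\hat n'\rangle_N=W_N(z,z')$, and $\langle\hat n(\hat n-1)\rangle_N=2W_N(z,z)$. The one-particle spectrum of each charge is therefore $S_N(\mathbf p)=\sum_in_N(z_i)|\phi_i(\mathbf p)|^2$. The two-particle spectrum is $D_N$ for different charges and $D_N+E_N$ for identical particles, where
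\begin{align}
D_N(\mathbf p_1,\mathbf p_2)&=\sum_{i,j}W_N(z_i,z_j)\,|\phi_i(\mathbf p_1)|^2|\phi_j(\mathbf p_2)|^2,\label{D}\\
E_N(\mathbf p_1,\mathbf p_2)&=\sum_{i,j}W_N(z_i,z_j)\,\phi_i(\mathbf p_1)\phi_i^*(\mathbf p_2)\phi_j(\mathbf p_2)\phi_j^*(\mathbf p_1).\label{E}
\end{align}
These are the known direct and exchange terms \cite{Pratt,Heinz,Akkelin}, written in the eigenbasis of $G$.

For $N\geq2$ we use two normalizations of the correlation function,
\begin{equation}
C_N=\frac{D_N+E_N}{D_N},\qquad
\widetilde C_N=\frac{D_N+E_N}{S_N(\mathbf p_1)S_N(\mathbf p_2)}\equiv B_NC_N .
\label{C}
\end{equation}
For $g=2$, $C_N$ is the ratio of like-sign to unlike-sign pairs, the construction used by ATLAS \cite{Atlas}. The function $\widetilde C_N$ is the one considered in Ref.~\cite{Akkelin}. It contains in addition the residual correlation $B_N$ discussed in Ref.~\cite{Heinz}. Since $C_N(\mathbf p,\mathbf p)=2$, we define the radius along a unit vector $\mathbf e$, for a twice continuously differentiable kernel, by
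\begin{equation}
C_N(\mathbf K+q\mathbf e/2,\mathbf K-q\mathbf e/2)=2-R_N^2(\mathbf K,\mathbf e)\,q^2+o(q^2).
\end{equation}

We need two classical facts \cite{ASW,Karlin}. The first is that all minors of the matrix $(Z_{M-k})_{M,k\geq0}$ are nonnegative. This holds for each factor $(1-sz_i)^{-1}$ in Eq.~(\ref{gen}), and it passes to products by the Cauchy-Binet formula and to limits by continuity. The $2\times2$ minors give
\begin{equation}
r_N(k+l)\leq r_N(k)\,r_N(l),\qquad r_{N+1}(k)\geq r_N(k).
\label{tp2}
\end{equation}
This log-concavity was used for correlation inequalities of the ideal Bose gas in Ref.~\cite{Suto}. In Sec.~\ref{volume} we shall also use the $3\times3$ minors.

The second fact is a comparison rule. Let two probability distributions obey $P(k)P'(l)\geq P(l)P'(k)$ for all $k<l$. Then, for any nondecreasing sequence $c_k$,
\begin{equation}
\sum_kc_kP'(k)-\sum_kc_kP(k)=\sum_{k<l}(c_l-c_k)\left[P(k)P'(l)-P(l)P'(k)\right]\geq0 .
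\label{compare}
\end{equation}

\section{Optimal bounds on the correlation function and radii}
\label{bounds}

We compare $C_N$ with the two-particle expression
\begin{equation}
C_2(\mathbf p_1,\mathbf p_2)=1+\frac{|G(\mathbf p_1,\mathbf p_2)|^2}{G(\mathbf p_1,\mathbf p_1)G(\mathbf p_2,\mathbf p_2)} .
\end{equation}
Shifting the summation indices in Eq.~(\ref{nW}), we write $W_N(z_i,z_j)=r_N(2)z_iz_jw_{ij}$, where
\begin{equation}
w_{ij}=\sum_{k,l\geq0}r_{N-2}(k+l)\,z_i^kz_j^l .
\label{w}
\end{equation}
Put $n_i=n_{N-2}(z_i)$. The terms with $k=0$ or $l=0$ give a lower bound on $w_{ij}$, and Eq.~(\ref{tp2}) gives an upper bound:
\begin{equation}
1+n_i+n_j\leq w_{ij}\leq(1+n_i)(1+n_j).
\label{wb}
\end{equation}

Let $u$ and $v$ be the unit vectors with components $u_i\propto\sqrt{z_i}\,\phi_i(\mathbf p_1)$ and $v_i\propto\sqrt{z_i}\,\phi_i(\mathbf p_2)$. Equations (\ref{D}) and (\ref{E}) give
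\begin{equation}
2-C_N=\frac{\frac12\sum_{i,j}w_{ij}|u_iv_j-u_jv_i|^2}{\sum_{i,j}w_{ij}|u_i|^2|v_j|^2}.
\label{wedge}
\end{equation}
All terms are nonnegative, so we can estimate this expression with a relative error even at small momentum differences. At $N=2$ it equals $1-|\langle u|v\rangle|^2$. If this vanishes, then $C_N=2$ for all $N$. Otherwise, write $v=\langle u|v\rangle u+\sqrt{2-C_2}\,h$, where $h$ is a unit vector orthogonal to $u$. Then
\begin{equation}
\frac{2-C_N}{2-C_2}=\frac{\frac12\sum_{i,j}w_{ij}|u_ih_j-u_jh_i|^2}{\sum_{i,j}w_{ij}|u_i|^2|v_j|^2}.
\label{ratio}
\end{equation}

Define $n_u=\sum_in_i|u_i|^2$, and similarly $n_v$ and $n_h$. Insert Eq.~(\ref{wb}) and use $\langle u|h\rangle=0$. The numerator of Eq.~(\ref{ratio}) lies between
\[
1+n_u+n_h\qquad\text{and}\qquad(1+n_u)(1+n_h)-\Big|\sum_in_iu_i^*h_i\Big|^2 .
\]
The denominator lies between $1+n_u+n_v$ and $(1+n_u)(1+n_v)$. Hence, for every $N\geq2$,
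\begin{equation}
\frac1{1+n_v}\leq\frac{2-C_N}{2-C_2}\leq1+n_h .
\label{local}
\end{equation}
The multiplicity dependence is thus controlled by the mean occupations of two one-particle states, which are determined by the source and by $\mathbf p_1,\mathbf p_2$.

It remains to bound these occupations. Define
\begin{equation}
N_*=\frac{g\,\mathrm{Tr}\,G}{z_0},\qquad \eta=\frac{N-2}{N_*}.
\end{equation}
The first term of Eq.~(\ref{rec}), followed by Eq.~(\ref{tp2}), gives
\begin{equation}
z_0\,r_M(1)\leq M/N_*,\qquad z_0^k\,r_M(k)\leq(M/N_*)^k .
\label{geo}
\end{equation}
Thus $1+n_i\leq1/(1-\eta)$ if $\eta<1$. For every source, all momenta, and all $\eta<1$, we obtain
\begin{equation}
1-\eta\leq\frac{2-C_N(\mathbf p_1,\mathbf p_2)}{2-C_2(\mathbf p_1,\mathbf p_2)}\leq\frac1{1-\eta}.
\label{main}
\end{equation}
Letting $q\to0$ gives our first main result,
\begin{equation}
\boxed{\;(1-\eta)\,R_2^2(\mathbf K,\mathbf e)\leq R_N^2(\mathbf K,\mathbf e)\leq\frac{R_2^2(\mathbf K,\mathbf e)}{1-\eta}\;}
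\label{radii}
\end{equation}
for every pair momentum and direction.\footnote{If the peak has a cusp, $2-C_N\simeq(R_Nq)^\alpha$, the same bounds hold for $R_N^\alpha$. If the pair spectra are integrated over an arbitrary bin before their ratio is taken, Eq.~(\ref{main}) holds with $1-\eta$ replaced by $(1-\eta)^2$, because $1\leq w_{ij}\leq(1-\eta)^{-2}$.}

Since $z_i/z_0\geq\nu_i/\nu_0$, we have $N_*\geq\langle N\rangle/\nu_0$, and so
\begin{equation}
\eta\leq\nu_0\,\frac{N}{\langle N\rangle}.
\end{equation}
Here $\nu_0$, the largest inclusive occupation number, is the quantum counterpart of the peak value of $(2\pi)^3f$. For a dilute source the plateau therefore extends far above the mean multiplicity. For example, if $\nu_0=0.05$, no radius differs from $R_2$ by more than $9\%$ up to $N=3\langle N\rangle$.

Neither factor in Eq.~(\ref{radii}) can be improved as a function of $\eta$. To see this, take a source with eigenvalues $z_0$ and $z_1=\dots=z_L=z_0L^{-2/3}$, so that $N_*=g(1+L^{1/3})$. Let $L\to\infty$ with $M=N-2$ and $M/N_*\to\eta\in(0,1)$. Put $y_M=z_0r_M(1)\leq M/N_*$. By Eq.~(\ref{tp2}),
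\begin{equation}
M=g\sum_in_M(z_i)\leq\frac{g\,y_M}{1-y_M}+\frac{gL^{1/3}y_M}{1-L^{-2/3}},
\end{equation}
which forces $y_M\to\eta$. The same holds for $y_{M-j}$ at fixed $j$, so $z_0^kr_M(k)=y_M\cdots y_{M-k+1}\to\eta^k$. Equation (\ref{geo}) permits dominated convergence in Eq.~(\ref{w}), and
\begin{equation}
w_{11}\to1,\qquad w_{01}\to(1-\eta)^{-1},\qquad w_{00}\to(1-\eta)^{-2}.
\label{sharp}
\end{equation}
Choose smooth modes such that only $\phi_0$ and $\phi_1$ are nonzero near $\mathbf K$. If $\phi_0$ has a simple zero along $\mathbf e$ at $\mathbf K$ and $\phi_1(\mathbf K)\neq0$, Eq.~(\ref{ratio}) gives $R_N^2/R_2^2=w_{01}/w_{11}\to1/(1-\eta)$. With the roles of the two functions exchanged, it gives $w_{01}/w_{00}\to1-\eta$. Since $\eta$ can be arbitrarily close to one, no source-independent bound on either side holds uniformly up to $N_*$.

We next transfer the result to $\widetilde C_N$. Equation (\ref{tp2}) gives $W_N(z,z')\leq n_N(z)n_N(z')$, so $B_N\leq1$. By Eq.~(\ref{gen}), $k!\,Z_k$ is the $k$th moment of a sum of independent exponential variables with means $z_i$, each taken $g$ times. Moments of a positive variable are log-convex, and therefore, for $k+l\leq N$,
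\begin{equation}
\frac{r_N(k+l)}{r_N(k)r_N(l)}\geq\binom{N-k}{l}\Big/\binom Nl\geq1-\frac{kl}N .
\label{lc}
\end{equation}
The middle expression is the probability that a random $l$-subset of $N$ objects avoids $k$ given ones, which proves the last step. For $1\leq k,l\leq N$ with $k+l>N$, the outer inequality is trivial because $kl\geq N$.

Now let $N<N_*$. By Eq.~(\ref{geo}), successive weights $z_i^kr_N(k)$ have ratios at most $N/N_*$. Comparison with a geometric distribution by Eq.~(\ref{compare}) shows that the mean of $k\geq1$ under these weights is at most $1/(1-N/N_*)$. Averaging Eq.~(\ref{lc}) then gives $B_N\geq1-N^{-1}(1-N/N_*)^{-2}$. Since $0\leq C_N\leq2$ and $1\leq C_2\leq2$, it follows from Eq.~(\ref{main}) that
\begin{equation}
|\widetilde C_N-C_2|\leq\frac{\eta}{1-\eta}+\frac{2}{N(1-N/N_*)^2}
\label{product}
\end{equation}
at all momenta. Thus the entire correlation function of Ref.~\cite{Akkelin} is independent of the multiplicity for $1\ll N\ll N_*$, up to the stated error.

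\section{Monotonicity of the effective volume}
\label{volume}

The examples above show that an individual radius can move in either direction. The integral of the correlation peak is more rigid. Following the usual extraction of phase-space densities from this integral \cite{Bertsch}, define
\begin{equation}
\frac1{\Omega_N}=\frac{\int d^3p_1d^3p_2\,D_N\,(C_N-1)}{\int d^3p_1d^3p_2\,D_N}
=\frac{\sum_iW_N(z_i,z_i)}{\sum_{i,j}W_N(z_i,z_j)} .
\label{Omega}
\end{equation}
The quantity $\Omega_N$ is the effective number of phase-space cells. It equals $L$ for a source with $L$ equally populated modes, and in general $\Omega_2=(\mathrm{Tr}\,G)^2/\mathrm{Tr}\,G^2$. It factorizes exactly into a spatial volume and a momentum volume,
\begin{equation}
\Omega_N=\frac{V_N\Pi_N}{(2\pi)^3},\qquad
\frac{(2\pi)^3}{V_N}=\frac{\int d^3p_1d^3p_2\,E_N}{\int d^3p\,E_N(\mathbf p,\mathbf p)},\qquad
\Pi_N=\frac{\int d^3p_1d^3p_2\,D_N}{\int d^3p\,D_N(\mathbf p,\mathbf p)},
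\label{VPi}
\end{equation}
provided the diagonal integral is finite. For a Gaussian peak with constant radii that is narrow compared with the spectrum, $V_N$ reduces to $(4\pi)^{3/2}R_{\rm out}R_{\rm side}R_{\rm long}$.

To find the dependence on $N$, introduce
\begin{equation}
I_N=g\sum_iW_N(z_i,z_i)=\sum_{k\geq1}(k-1)\,t_k\,r_N(k),\qquad I_0=I_1=0 .
\label{I}
\end{equation}
This is the mean number of ordered pairs of particles that share a permutation cycle. The total number of ordered pairs is $N(N-1)=g^2\int D_N+g\int E_N$, so
\begin{equation}
g\,\Omega_N+1=\frac{N(N-1)}{I_N}.
\label{OI}
\end{equation}

We first show that $I_N$ is convex in $N$. By Eqs.~(\ref{rec}) and (\ref{tp2}),
\begin{equation}
P_N(k)=t_k\left[r_N(k)-r_{N-1}(k)\right],\qquad k\geq1,
\end{equation}
is a probability distribution for every $N\geq1$. Take the minor of the matrix $(Z_{M-j})$ with rows $M=N-1,N,N+1$ and columns $j=0,k,l$, where $0<k<l$. Dividing each row by $Z_M$ and subtracting adjacent rows, we find
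\begin{equation}
0\leq
\begin{vmatrix}
1&r_{N-1}(k)&r_{N-1}(l)\\
1&r_N(k)&r_N(l)\\
1&r_{N+1}(k)&r_{N+1}(l)
\end{vmatrix}
=\frac{P_N(k)P_{N+1}(l)-P_N(l)P_{N+1}(k)}{t_kt_l}.
\end{equation}
The mean of $k-1$ under $P_N$ is $I_N-I_{N-1}$. Equation (\ref{compare}) therefore gives
\begin{equation}
I_{N+1}-I_N\geq I_N-I_{N-1}.
\label{convex}
\end{equation}

Convexity alone implies only that $I_N$ grows at least linearly, whereas we need growth at least as fast as $N(N-1)$. Two identities close this gap. By Eq.~(\ref{I}), the series $\sum_NI_NZ_Ns^N$ is the product of $\sum_k(k-1)t_ks^k$ and the series (\ref{gen}). Applying $s\,d/ds$ to this product and comparing coefficients, we get
\begin{equation}
NI_NZ_N=\sum_{k=1}^Nt_kZ_{N-k}\left[k(k-1)+I_{N-k}\right].
\label{id0}
\end{equation}
Fix $N\geq2$ and put
\begin{equation}
b_k=k(k-1)+I_{N-k}-I_N,\qquad 0\leq k\leq N .
\end{equation}
Equations (\ref{rec}) and (\ref{id0}) give the first identity,
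\begin{equation}
\sum_{k=1}^Nt_kZ_{N-k}\,b_k=0 .
\label{id1}
\end{equation}
For the second, replace $t_k$ by $t_{k+1}$. Since $b_0=0$, we may include the term $k=0$ and sum over $j=k+1$:
\begin{align}
\sum_{k=1}^Nt_{k+1}Z_{N-k}\,b_k
&=\sum_{j=1}^{N+1}t_jZ_{N+1-j}\left[j(j-1)+I_{N+1-j}-2(j-1)-I_N\right]\nonumber\\
&=Z_{N+1}\left[(N-1)I_{N+1}-(N+1)I_N\right].
\label{id2}
\end{align}
The last step uses Eqs.~(\ref{id0}), (\ref{I}), and (\ref{rec}) at multiplicity $N+1$.

By Eq.~(\ref{convex}), $b_k$ is convex in $k$. Because $b_0=0$, the ratio $b_k/k$ is nondecreasing, and $b_N\geq0$ by Eq.~(\ref{OI}). Hence there is an index $k_0\geq1$ such that $b_k\leq0$ for $k<k_0$ and $b_k\geq0$ for $k\geq k_0$. The ratio $t_{k+1}/t_k$ is nondecreasing by the Cauchy-Schwarz inequality. Subtracting a multiple of Eq.~(\ref{id1}), we write the left-hand side of Eq.~(\ref{id2}) as
\begin{equation}
\sum_{k=1}^N\left(\frac{t_{k+1}}{t_k}-\frac{t_{k_0+1}}{t_{k_0}}\right)t_kZ_{N-k}\,b_k ,
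\end{equation}
where every term is nonnegative. Thus $I_N/[N(N-1)]$ is nondecreasing. With Eq.~(\ref{OI}), this proves our second main result:
\begin{equation}
\boxed{\;\Omega_{N+1}\leq\Omega_N\qquad\text{for every source, every } g\geq1,\text{ and every } N\geq2.\;}
\label{mono}
\end{equation}
No assumption on the density has been made. By Eq.~(\ref{VPi}), the spatial volume $V_N$ can grow with $N$ only if the momentum volume $\Pi_N$ shrinks by at least the same factor.

For $\eta<1$, inserting $1\leq w_{ij}\leq(1-\eta)^{-2}$ into Eq.~(\ref{Omega}) also gives a lower bound, so that
\begin{equation}
(1-\eta)^2\,\Omega_2\leq\Omega_N\leq\Omega_2 .
\label{Obounds}
\end{equation}
Equally populated modes attain the upper bound. The sources leading to Eq.~(\ref{sharp}) approach the lower one, because $z_0$ dominates $\mathrm{Tr}\,G^2$ there while contributing a vanishing fraction of $\mathrm{Tr}\,G$.

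Two features of an actual event selection are easily included. First, $N$ may also count other species. Let them be in independent maximum entropy states, with total multiplicity distribution $Q_n$. This distribution is a convolution of geometric laws for bosons and two-point laws for fermions, so it is log-concave. The quantity $1/(g\Omega_N+1)$ becomes the mean of the nondecreasing sequence $I_n/[n(n-1)]$ with weights $n(n-1)Z_nQ_{N-n}$. Log-concavity of $Q$ is the hypothesis of Eq.~(\ref{compare}) for the weights at $N$ and $N+1$, so Eq.~(\ref{mono}) still holds. Equations (\ref{main}) and (\ref{radii}) hold as well. Their proof needs only the log-concavity of the convolution of $Z$ and $Q$, and Eq.~(\ref{rec}) with $\leq$ in place of equality.

Second, the sample may be an incoherent mixture of centralities. Then $1/\Omega_N$ is a weighted mean of its values at fixed centrality. The weights change with $N$, so the volume can rise. By Eq.~(\ref{mono}), however, it never exceeds the largest $\Omega_2$ among the centralities. This ceiling does not require the assumption that central collisions dominate at high multiplicity.

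\section{End of the plateau at very high multiplicities}
\label{limit}

Condensation at large $N$ is familiar from the solvable models \cite{CZ,Lednicky,AAS1}. Here we bound its effect for a general source. Let $d$ be the degeneracy of $z_0$, and define
\begin{equation}
m_j=\frac{z_j}{z_0-z_j}\quad(j\geq d),\qquad N_c=g\sum_{j\geq d}m_j<\infty .
\end{equation}
Since $z_0^kr_N(k)$ is a probability, it is at most one, and so $n_N(z_j)\leq m_j$. The number $\hat N_0$ of particles in the $gd$ leading modes therefore has a mean of at least $N-N_c$. For $N>N_c+1$, the moments given after Eq.~(\ref{nW}) and Jensen's inequality yield
\begin{equation}
gd(gd+1)\,W_N(z_0,z_0)=\langle\hat N_0(\hat N_0-1)\rangle_N\geq(N-N_c)(N-N_c-1).
\label{W00}
\end{equation}
Moreover, $I_N\geq gd\,W_N(z_0,z_0)$, and $\sum_jW_N(z_i,z_j)\geq d\,W_N(z_i,z_0)\geq d\,W_N(z_i,z_i)$. Equations (\ref{Omega}) and (\ref{OI}) then give
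\begin{equation}
1\leq\frac{g\Omega_N+1}{gd+1}\leq\frac{N(N-1)}{(N-N_c)(N-N_c-1)} .
\label{collapse}
\end{equation}
Thus $\Omega_N$ decreases to $d$, however large the source is. It is constant in $N$ only if all nonzero $z_i$ are equal, since otherwise $\Omega_2\geq\mathrm{Tr}\,G/z_0>d$.

To see how close the two thresholds can be, let the Wigner transform of $G$ be proportional to $\exp(-\mathbf r^2/2R^2-\mathbf p^2/2\Delta^2)$. Then $\mathrm{Tr}\,G^k=z_0^k(1-\theta^k)^{-3}$, with $\theta=(2R\Delta-1)/(2R\Delta+1)$ \cite{Lednicky}. It follows that
\begin{equation}
\Omega_2=(2R\Delta)^3,\qquad N_*=g\left(R\Delta+\tfrac12\right)^3,\qquad
N_c=g\sum_{k\geq1}\left[(1-\theta^k)^{-3}-1\right].
\end{equation}
For large $R\Delta$, the ratio $N_c/N_*$ tends to $\zeta(3)\approx1.20$. Equation (\ref{Obounds}) keeps $\Omega_N$ above $\Omega_2/4$ for $N\leq N_*/2$. At $N=2N_c$, Eq.~(\ref{collapse}) leaves at most about $4+3/g$ cells. Hence $N_*$ is the true scale of the end of the plateau for this ordinary source, as well as for the extremal ones of Sec.~\ref{bounds}.

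Finally, we take $N\to\infty$ at fixed momenta. Let $d=1$, assume that $\phi_0$ does not vanish at these momenta, and put $\chi_j=\phi_j/\phi_0$. From Eq.~(\ref{W00}) and $\hat N_0\leq N$ we have $W_N(z_0,z_0)/N^2\to1/[g(g+1)]$. Also $n_N(z_0)/N\to1/g$. Summing Eq.~(\ref{nW}) at fixed $k+l$ gives the known relation \cite{Giraud}
\begin{equation}
W_N(z_0,z_j)=\frac{z_j\,n_N(z_0)-z_0\,n_N(z_j)}{z_0-z_j},
\end{equation}
so $W_N(z_0,z_j)/N\to m_j/g$. For $i,j\geq1$, Eq.~(\ref{tp2}) gives $W_N(z_0,z_j)\leq Nm_j/g$ and $W_N(z_i,z_j)\leq m_im_j$. Since $m_j\leq z_j/(z_0-z_1)$, the limits can be taken under the sums in Eq.~(\ref{wedge}). The same is true of its $q^2$ coefficient when the kernel is twice continuously differentiable. We obtain
\begin{align}
N\,(2-C_N)&\to(g+1)\sum_{j\geq1}m_j\,|\chi_j(\mathbf p_1)-\chi_j(\mathbf p_2)|^2,\\
N\,R_N^2(\mathbf K,\mathbf e)&\to(g+1)\sum_{j\geq1}m_j\,|\mathbf e\cdot\nabla\chi_j(\mathbf K)|^2 .
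\end{align}
The radii of $C_N$ therefore vanish at least as fast as $N^{-1/2}$. The onset of this behavior depends on the momentum. By Eq.~(\ref{local}), a pair keeps its plateau value as long as $n_v$ and $n_h$ are small, even if $N>N_c$. This is in line with the weak multiplicity dependence at large pair momenta found numerically in Ref.~\cite{AAS1}.

For the neutral field, $g=1$, the same estimates apply to $\widetilde C_N$. The variance of $\hat N_0$ is at most $\langle(N-\hat N_0)^2\rangle_N\leq2N_c^2+N_c$. In $D_N+E_N-S_N(\mathbf p_1)S_N(\mathbf p_2)$, the term $i=j=0$ thus has the coefficient $-N+O(1)$. The only other contributions of order $N$ are the exchange terms with exactly one index equal to zero. Hence
\begin{equation}
N\,(\widetilde C_N-1)\to2\,\mathrm{Re}\sum_{j\geq1}m_j\,\chi_j^*(\mathbf p_1)\chi_j(\mathbf p_2)-1 .
\end{equation}
In this normalization the shape of the signal does become independent of $N$, but its strength vanishes as $1/N$. The shape then describes interference between the condensate and the other modes, as in trapped gases \cite{Wright}, and is no longer given by $C_2$.

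\section{Conclusions}
\label{concl}

We have determined how far multiplicity selection can change the Bose-Einstein correlations of a maximum entropy freeze-out state. The effective phase-space volume never increases with $N$. The squared radii stay between $1-\eta$ and $1/(1-\eta)$ times their two-particle values, and these factors are optimal. This proves the saturation proposed in Ref.~\cite{Akkelin} for $1\ll N\ll N_*$, where $N_*\geq\langle N\rangle/\nu_0$, with explicit errors and without the assumption of large homogeneous cells. The plateau does not continue to arbitrarily high multiplicities, because the volume collapses above $N_c$.

The results concern the free maximum entropy state. They do not include resonance decays, final-state interactions, or exact conservation of charge and energy-momentum, and we have made no fit to data. Once these effects are accounted for, Eq.~(\ref{mono}) provides a test that needs no source parametrization: if the measured $\Omega_N$ rises over some range of multiplicities, the events in that range cannot be number fluctuations of a single such state.

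\begin{thebibliography}{99}
\bibitem{Atlas} ATLAS Collaboration, Eur. Phys. J. C \textbf{82}, 608 (2022), arXiv:2202.02218.
\bibitem{CMS} CMS Collaboration, JHEP \textbf{03}, 014 (2020), arXiv:1910.08815.
\bibitem{Akkelin} S.V. Akkelin, arXiv:2510.01822.
\bibitem{Zajc} W.A. Zajc, Phys. Rev. D \textbf{35}, 3396 (1987).
\bibitem{Pratt} S. Pratt, Phys. Lett. B \textbf{301}, 159 (1993).
\bibitem{CZ} T. Cs\"org\H{o} and J. Zim\'anyi, Phys. Rev. Lett. \textbf{80}, 916 (1998); J. Zim\'anyi and T. Cs\"org\H{o}, arXiv:hep-ph/9705432.
\bibitem{Lednicky} R. Lednicky, V. Lyuboshitz, K. Mikhailov, Yu. Sinyukov, A. Stavinsky, and B. Erazmus, Phys. Rev. C \textbf{61}, 034901 (2000), arXiv:nucl-th/9911055.
\bibitem{Heinz} U. Heinz, P. Scotto, and Q.H. Zhang, Ann. Phys. (N.Y.) \textbf{288}, 325 (2001), arXiv:hep-ph/0006150.
\bibitem{AAS1} M.D. Adzhymambetov, S.V. Akkelin, and Yu.M. Sinyukov, arXiv:2011.13739.
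\bibitem{AAS2} M.D. Adzhymambetov, S.V. Akkelin, and Yu.M. Sinyukov, arXiv:2110.06824.
\bibitem{AAS3} M.D. Adzhymambetov, S.V. Akkelin, and Yu.M. Sinyukov, arXiv:2307.16633.
\bibitem{Antonelli} T. Antonelli, arXiv:2612.13343.
\bibitem{Deuchert} A. Deuchert and X. Li, arXiv:2608.26378.
\bibitem{Augustynowicz} S. Augustynowicz \textit{et al.}, arXiv:2610.36118.
\bibitem{ASW} M. Aissen, I.J. Schoenberg, and A.M. Whitney, J. Analyse Math. \textbf{2}, 93 (1952).
\bibitem{Karlin} S. Karlin, \textit{Total Positivity} (Stanford University Press, Stanford, 1968).
\bibitem{Suto} A. S\"ut\H{o}, J. Phys. A \textbf{37}, 615 (2004), arXiv:math-ph/0309003.
\bibitem{Bertsch} G.F. Bertsch, Phys. Rev. Lett. \textbf{72}, 2349 (1994).
\bibitem{Giraud} O. Giraud, A. Grabsch, and C. Texier, Phys. Rev. A \textbf{97}, 053615 (2018), arXiv:1802.02555.
\bibitem{Wright} T.M. Wright \textit{et al.}, arXiv:1207.1278.
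\end{thebibliography}

\end{document}
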